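# The anisotropic fractional Calderón problem on sets without interior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that source-to-solution data for $(-\Delta_g)^s+V$ on any set of Hausdorff dimension greater than $n-1$ determine a closed Riemannian $n$-manifold, the order $s\in(0,1)$, and a bounded complex potential $V$ vanishing near that set. Nothing about the geometry of the observation set is assumed known. The threshold $n-1$ is sharp. If the coordinates of the observation points and the metric tensor at those points are known, a convergent sequence of points can suffice. The main new tool is an inverse spectral theorem at one point: a smooth closed Riemannian manifold is determined by its eigenvalues and the Taylor series of its normalized eigenfunctions at a single point.

## 1. Introduction

All manifolds are smooth, closed, connected and of the same dimension $n\ge2$. No analyticity is assumed.

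### Previous results

Following work of Feizmohammadi [F], Feizmohammadi, Ghosh, Krupchyk and Uhlmann [FGKU] proved that the source-to-solution map of $(-\Delta_g)^s$ on a nonempty open set $O$, together with $g|_O$, determines $(M,g)$. This is the main theorem of Rüland's paper [R], where it is proved using the Caffarelli–Silvestre extension.

The strongest version on closed manifolds that I know is due to Feizmohammadi, Krupchyk and Uhlmann [FKU2], who removed the geometric hypotheses of [FKU1]. They show that Cauchy data for $(-\Delta_g)^s+V$ on any nonempty open set $O$ determine $(M,g)$ and a smooth complex potential $V$ that is known on $O$.

Related work treats complete manifolds [CO] and disjoint source and observation sets [Y]. In Euclidean space, Harrach and Lin [HaL] recover a potential from observations at one point, with inputs ranging over an open set. A solution of the local problem $s=1$, $n\ge3$, with data on an open boundary patch has been announced in [O].

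The geometric step in the fractional results rests on the boundary control method [BK, KaKL]. It is available for spectral or wave data on an open set [HLOS, HoL] or on a separating hypersurface [KrKL].

This paper removes the assumption that the sources and observations fill an open set.

### The data

Let $0<s<1$ and $V\in L^\infty(M;\mathbb C)$, and let $\Omega\subset M$ be an open set on which $V=0$. Put
$$L=-\Delta_g,\qquad A=L^s,\qquad P=A+V.$$
For $E\subset\Omega$, let $\mathcal M(E)$ be the space of finite linear combinations of the point masses $\delta_y$, $y\in E$. Solutions of $Pu=f\in\mathcal M(E)$ are smooth on $\Omega\setminus\operatorname{supp}f$; see Section 2.

Consider two such systems $(M_j,g_j,s_j,V_j,\Omega_j)$, a set $E\subset\Omega_1$, and an injective map $\iota:E\to\Omega_2$. We say that **$\iota$ identifies the data** if, for every $f\in\mathcal M(E)$,
$$\{u_1|_{E\setminus\operatorname{supp}f}:P_1u_1=f\}=\{(u_2\circ\iota)|_{E\setminus\operatorname{supp}f}:P_2u_2=\iota_*f\}.$$
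If the $P_j$ are invertible, this says that their Green functions satisfy $G_1(x,y)=G_2(\iota x,\iota y)$ for distinct $x,y\in E$. We do not assume invertibility.

A smooth function is *flat* at $p$ if its Taylor series at $p$ is zero. We use two notions of size.

- $E$ is **large** if it is not a countable union of sets of finite $(n-1)$-dimensional Hausdorff measure $\mathcal H^{n-1}$. Every set of Hausdorff dimension greater than $n-1$ is large.
- $E$ is **thick at $p$** if every smooth function that vanishes on $E$ near $p$ is flat at $p$. Every compact set with $\mathcal H^{n-1}(E)=\infty$ is thick at some point. So are certain convergent sequences and certain $C^k$ arcs (Lemma 6).

### New results

**Theorem 1.** *Suppose that $\iota:E\to\Omega_2$ identifies the data, and that one of the following holds.*

*(i) $E$ is large. No regularity of $\iota$ is assumed.*

*(ii) $E$ is thick at some point of $\Omega_1$, and $\iota$ is the restriction of a diffeomorphism $\kappa:\Omega_1\to\Omega_2$ such that $\kappa^*g_2=g_1$ at the points of $E$.*

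*Then $s_1=s_2$, and $\iota$ extends to an isometry $\Phi:(M_1,g_1)\to(M_2,g_2)$ with $V_1=V_2\circ\Phi$ almost everywhere.*

For the usual square integrable sources this gives the following.

**Corollary 2.** *Let $E_j\subset\Omega_j$ be Borel sets of positive volume, and let $\iota:E_1\to E_2$ be a volume-preserving Borel bijection. Suppose that composition with $\iota$ identifies the sets*
$$\{(f,u|_{E_j}):\ u\in H^{2s_j}(M_j),\ P_ju=f\in L^2(E_j)\},\qquad j=1,2,$$
*where $f$ is extended by zero. Then $s_1=s_2$, and $\iota$ agrees almost everywhere with an isometry $\Phi:M_1\to M_2$ satisfying $V_1=V_2\circ\Phi$.*

Taking $V_j=0$ and a ball in $O$ gives the theorem of [FGKU, R].

The setting of [FKU2] is also covered. Multiply both potentials by $1-\chi$, where $\chi\in C_c^\infty(O)$ equals one near a ball. This does not change the Cauchy data. The principal symbol of the source-to-solution map gives $g_1=g_2$ on the ball, as in [FKU2], and Corollary 2 applies by density of smooth sources.

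Thus the condition that $V$ vanish near the observation set costs nothing when that set is open. For sets without interior it is a restriction, which we do not remove.

In Theorem 1 the two manifolds are not known in advance to be isometric on any open set. From the data we extract only Taylor series at one point. The next theorem shows that this is enough. Let $\pi_\lambda$ be the orthogonal projection onto $\ker(L-\lambda)$, with kernel $\pi_\lambda(x,y)$. It is zero if $\lambda$ is not an eigenvalue.

**Theorem 3.** *Let $\kappa$ be a diffeomorphism from a neighbourhood of $p\in M_1$ onto an open subset of $M_2$. Suppose that $\pi^1_\lambda(x,y)-\pi^2_\lambda(\kappa x,\kappa y)$ is flat at $(p,p)$ for every $\lambda>0$. Then there is an isometry $\Phi:M_1\to M_2$ with the same Taylor series at $p$ as $\kappa$.*

Finally, the dimension threshold cannot be lowered.

**Proposition 4.** *For every $n\ge2$ and $s\in(0,1)$ there are non-homeomorphic flat manifolds $M_1,M_2$, an isometry $\kappa:\Omega_1\to\Omega_2$ between open subsets, and a compact piece $E\subset\Omega_1$ of a smooth hypersurface, such that $\kappa|_E$ identifies the data for $s_j=s$ and $V_j=0$.*

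### Sources of the ideas

The moment argument in Lemma 7 adapts that of [FGKU], and its use to separate two exponents follows the entanglement principle of [FKU1]. The elimination of the potential in Section 5 follows the scheme of [FKU2]: compare, transpose, and compare again. Using solutions as coordinates is familiar from [LLS], and detecting supports by waves is the basic idea of the boundary control method. The main new argument is the commutator argument of Section 3, which recovers the manifold using balls with a single centre.

## 2. Preliminaries

The pairing $\langle\cdot,\cdot\rangle$ is complex bilinear, and functions are identified with distributions using $dV_g$. We define $L^{-s}$ to be zero on constants, so $AL^{-s}=I-\pi_0$.

Besides elliptic regularity, Weyl's law and finite speed of propagation, we use the following published results.

**(S)** (Seeley [Se].) The operators $L^{\pm s}$ are classical elliptic pseudodifferential operators with principal symbols $|\xi|_g^{\pm2s}$. In particular their kernels are smooth off the diagonal. Since $0<2s<n$,
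$$L^{-s}\delta_y(x)=c_{n,s}\,d(x,y)^{2s-n}(1+o(1))\quad\text{as }x\to y,\qquad c_{n,s}>0. \tag{1}$$

**(A)** (Aronszajn [Ar].) A solution of $L\varphi=\lambda\varphi$ on $M$ that is flat at a point is zero.

**(L)** (Lebeau [Le]; see also [Ve].) Let $u$ be a smooth solution of $(\partial_t^2+L)u=0$ on $\mathbb R\times M$. If $u(t,\cdot)$ is flat at $p$ for every $|t|<T$, then $u=0$ in a neighbourhood of $(-T,T)\times\{p\}$.

**(T)** (Tataru [Ta]; see [KaKL] for the global form.) If such a solution vanishes on $(-T,T)\times\omega$, with $\omega$ open, then $u(0,x)=0$ whenever $d(x,\omega)<T$.

### The forward problem

A *source* is a distribution $F=f+\psi$, where $f$ is supported in a finite subset of $\Omega$ and $\psi\in L^2(M)\cap C^\infty(\Omega)$. The points of $\operatorname{supp}f$ are its *poles*.

A *solution* of $Pu=F$ is a distribution that is locally $L^2$ away from the poles and satisfies $Au+Vu=F$. Here $Vu\in L^2(M)$ is defined to be zero on $\Omega$. By ellipticity, away from the poles $u$ is locally $H^{2s}$ on $M$ and smooth in $\Omega$. Let $N$ be the space of solutions of $Pu=0$.

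**Lemma 5.** *(a) If $Pu=F$ and $Pv=F'$, where the sources have no common pole, then $\langle F,v\rangle=\langle u,F'\rangle$.*

*(b) The space $N$ is finite dimensional, and $Pu=F$ is solvable if and only if $F$ annihilates $N$.*

*Proof.* (a) Use cutoffs near the poles to write $u=u'+u''$ and $v=v'+v''$, where $u',v'$ have disjoint compact supports in $\Omega$ and $u'',v''\in H^{2s}(M)\cap C^\infty(\Omega)$. The identity $\langle Aa,b\rangle=\langle a,Ab\rangle$ holds for $(u'',v'')$ because $A$ is real and self-adjoint. It holds for the other three pairs because their singular supports are disjoint and $A$ is pseudolocal. Multiplication by $V$ is also symmetric.

(b) The operator $P:H^{2s}\to L^2$ is a compact perturbation of the isomorphism $A+1$, hence Fredholm. Its Hilbert space adjoint is $A+\overline V$, so its range is the annihilator of $N$. Fix a bounded operator $Q:L^2\to H^{2s}$ with $PQ=I$ on this range.

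Necessity follows from (a). Conversely, suppose $F=f+\psi$ annihilates $N$. By (a), so does
$$F-PL^{-s}f=\psi+\pi_0f-VL^{-s}f\in L^2.$$
Hence a solution is
$$u=L^{-s}f+Q(\psi+\pi_0f-VL^{-s}f).\qquad\square \tag{2}$$

### Thick sets

**Lemma 6.** *(a) Removing finitely many points preserves thickness at $p$. In particular, a set thick at $p$ accumulates at $p$.*

*(b) If $E$ is not thick at $p$, then $\mathcal H^{n-1}(E\cap W)<\infty$ for some neighbourhood $W$ of $p$.*

*(c) Every large set has a large subset that is thick at each of its own points.*

*(d) In coordinates centred at $p$, the following sets are thick at $p$:*

- *any sequence $r_k\theta_k$ with $0<r_k\to0$ and $\{\theta_k\}$ dense in the unit sphere;*
- *any arc $(t,t^{a_2},\dots,t^{a_n})$, $0\le t\le\varepsilon$, with $1,a_2,\dots,a_n$ positive and linearly independent over $\mathbb Q$.*

*Proof.* (a) If a smooth function $a$ vanishes on $E\setminus\{p\}$ near $p=0$, then $|x|^2a$ is flat at $p$. Hence so is $a$.

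(b) This is a known property of zero sets; compare [Bä]. Let $a$ be real, vanish on $E$ near $p$, and have finite order $m$ at $p$. The case $m=0$ is trivial. Otherwise choose linear coordinates in which $\partial_i^ma\ne0$ on a small cube around $p$, for every $i$.

Let $Z$ be the zero set of $a$ in the cube. By Rolle's theorem, every line parallel to a coordinate axis meets $Z$ in at most $m$ points. Also, $Z$ is covered by the smooth hypersurfaces
$$\Sigma_k=\{\partial_1^ka=0,\ \partial_1^{k+1}a\neq0\},\qquad 0\le k<m.$$
The unit normal $\nu$ of $\Sigma_k$ satisfies $\sum_i|\nu_i|\ge1$. The area formula for the $n$ coordinate projections therefore bounds the Euclidean area of $Z\cap\Sigma_k$ by $nm\ell^{n-1}$, where $\ell$ is the side of the cube.

(c) Let $E^*$ consist of the $y\in E$ such that $E\cap W$ is large for every neighbourhood $W$ of $y$. By second countability, $E\setminus E^*$ is not large. Thus $E^*$ is large, and so is its intersection with any neighbourhood of any of its points. Apply (b).

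(d) Suppose $a$ is not flat, with leading homogeneous Taylor term $a_m$. If $a(r_k\theta_k)=0$ for large $k$, then $a_m(\theta_k)\to0$. This forces $a_m=0$, a contradiction. On the arc, distinct monomials become distinct powers of $t$, so the lowest power with a nonzero coefficient dominates as $t\to0$. $\square$

### Notation for Taylor series

Given a local diffeomorphism $\kappa$ with $\kappa(p_1)=p_2$, we use it to put common coordinates near $p_1$ and $p_2$. We write $u_1\equiv u_2$ if the Taylor series at these points agree, and similarly for tensors. If $g_1\equiv g_2$, then $u_1\equiv u_2$ implies $L_1u_1\equiv L_2u_2$.

## 3. Proof of Theorem 3

Put $p_1=p$ and $p_2=\kappa(p)$. For $\lambda>0$ and each multi-index $\alpha$, define the real function
$$e^j_{\lambda,\alpha}=\partial_x^\alpha\pi^j_\lambda(x,\cdot)\big|_{x=p_j}\in\ker(L_j-\lambda).$$
For every distribution $u$,
$$\langle u,e^j_{\lambda,\alpha}\rangle=\partial^\alpha(\pi_\lambda^j u)(p_j). \tag{3}$$
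By (A), these functions span $\ker(L_j-\lambda)$. Their Gram matrix has entries $\partial_x^\alpha\partial_y^\beta\pi^j_\lambda(p_j,p_j)$, which do not depend on $j$. Hence $e^1_{\lambda,\alpha}\mapsto e^2_{\lambda,\alpha}$ defines a unitary map of eigenspaces.

The manifolds are therefore isospectral, and have equal volumes by Weyl's law. Setting $U1=1$, we obtain a unitary operator
$$U:L^2(M_1)\to L^2(M_2),\qquad UL_1=L_2U.$$
It maps $C^\infty(M_1)=\bigcap_k\operatorname{Dom}L_1^k$ onto $C^\infty(M_2)$. Eigenfunction expansions of smooth functions converge in $C^\infty$, so (3) gives $Uf\equiv f$ for all smooth $f$.

Call $x\in M_1$ *good* if there is a local diffeomorphism $\kappa_x$ from a neighbourhood of $x$ into $M_2$ such that $(Uf)\circ\kappa_x-f$ is flat at $x$ for every smooth $f$. Thus $p$ is good. Let $r_0>0$ be smaller than the injectivity radii of both manifolds.

**Claim.** *If $x$ is good, there is an isometry $\phi:B(x,r_0)\to B(\kappa_x(x),r_0)$ such that $(Uf)\circ\phi=f$ on $B(x,r_0)$ for all smooth $f$.*

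*Step 1: normal coordinates.* Put $x_1=x$ and $x_2=\kappa_x(x)$, and let $\equiv$ refer to these points. We have $Uf\equiv f$ and $L_2Uf=UL_1f\equiv L_1f$ for every smooth $f$. Thus the coefficients of $L_1$ and $L_2$ have the same Taylor series, and $g_1\equiv g_2$.

The Taylor series of the exponential map is determined by that of the metric. We may therefore use normal coordinates at $x_1$ and $x_2$, with corresponding orthonormal frames, and still have $Uf\equiv f$. On both balls use polar coordinates $(r,\theta)\in(0,r_0)\times S$, where $S=S^{n-1}$, and write
$$dV_{g_j}=J_j\,dr\,d\theta,\qquad J_j=r^{n-1}(1+O(r)).$$

*Step 2: $U$ commutes with functions of $r$.* For $0<\rho<r_0$ and $f\in C^\infty(M_j)$,
$$f=0\text{ on }B(x_j,\rho)\iff\cos(t\sqrt{L_j})f\text{ is flat at }x_j\text{ for all }|t|<\rho .$$
The forward implication is finite speed of propagation. For the converse, (L) shows that for each $\rho'<\rho$ the wave vanishes on $(-\rho',\rho')\times\omega$ for some neighbourhood $\omega$ of $x_j$. Then (T) gives $f=0$ on $B(x_j,\rho')$.

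Both $U$ and $U^{-1}$ preserve the condition on the right. Taking $L^2$ closures, we see that $U$ maps $L^2(M_1\setminus B(x_1,\rho))$ onto $L^2(M_2\setminus B(x_2,\rho))$. Since $U$ is unitary, it intertwines multiplication by the indicator functions of these balls. Uniform approximation by step functions gives
$$U\chi(r)=\chi(r)U,\qquad\chi\in C_c^\infty(0,r_0). \tag{4}$$

*Step 3: $U$ acts in the same way on every sphere.* By (4), $U$ preserves the class of smooth functions compactly supported in $\{0<r<r_0\}$. On this class it intertwines both the Laplacians and multiplication by $r$. It therefore intertwines the commutators
$$\tfrac12[\Delta_{g_j},r]=\partial_r+\tfrac12\Delta_{g_j}r=J_j^{-1/2}\,\partial_r\,J_j^{1/2}.$$
Consequently $T=J_2^{1/2}UJ_1^{-1/2}$ acts on $C_c^\infty((0,r_0)\times S)$, preserves the norm of $L^2(dr\,d\theta)$, and commutes with $\partial_r$ and with every $\chi(r)$. In particular, if a function vanishes on $I\times S$ for an open interval $I$, so does its image under $T$.

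Fix $\psi\in C^\infty(S)$. If $\chi=1$ on an open interval $I\Subset(0,r_0)$, then on $I\times S$ the function $T(\chi\psi)$ does not depend on the choice of $\chi$, and
$$\partial_rT(\chi\psi)=T(\chi'\psi)=0.$$
It thus equals a function $(T_0\psi)(\theta)$ there. This function is independent of $I$, since any two such intervals lie in a third.

For arbitrary $\chi\in C_c^\infty(0,r_0)$, choose $\tilde\chi=1$ on an interval containing $\operatorname{supp}\chi$. Then $T(\chi\psi)=\chi T(\tilde\chi\psi)=\chi\,T_0\psi$. So $T_0$ extends to an isometry of $L^2(S)$, and $T=\mathrm{Id}\otimes T_0$ by density. Using (4) and continuity in $r$, we obtain for every $f\in C^\infty(M_1)$
$$(J_2^{1/2}Uf)(r,\cdot)=T_0\big[(J_1^{1/2}f)(r,\cdot)\big],\qquad0<r<r_0. \tag{5}$$

*Step 4: $T_0$ is the identity.* Let $f$ equal a homogeneous polynomial $Y$ of degree $m$ near $x_1$. Then $Uf=Y+O(r^{m+1})$ near $x_2$. Divide (5) by $r^{m+(n-1)/2}$ and let $r\to0$. This gives $T_0(Y|_S)=Y|_S$. Such restrictions span a dense subspace of $L^2(S)$, so $T_0=\mathrm{Id}$.

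Now $f=1$ in (5) gives $J_1=J_2$. Hence $Uf=f$ in normal coordinates on the whole ball. Since $UL_1=L_2U$, the two Laplacians coincide in these coordinates, and so do the metrics. This proves the Claim.

By the Claim, every point at distance less than $r_0$ from a good point is good. Since $M_1$ is connected, all points are good. Smooth functions separate points, so for each $x$ there is exactly one point $\Phi(x)$ with
$$(Uf)(\Phi(x))=f(x)\qquad\text{for all }f\in C^\infty(M_1),$$
and $\Phi$ is injective. By the Claim it is a local isometry. Its image is open and compact, so it is an isometry onto $M_2$.

Finally, $(Uf)\circ\Phi-(Uf)\circ\kappa$ is flat at $p$, and $Uf$ is an arbitrary smooth function on $M_2$. Thus $\Phi$ and $\kappa$ have the same Taylor series at $p$. $\square$

## 4. Comparing solutions at one point

**Lemma 7.** *Assume $g_1\equiv g_2$ at $p_1,p_2$. Let $u_j$ be distributions on $M_j$ with $A_ju_j=0$ near $p_j$. Suppose that*
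$$(L_1-\mu)u_1\equiv(L_2-\mu)u_2\quad\text{for some }\mu>0,$$
*which holds in particular if $u_1\equiv u_2$.*

*(a) If $s_1\ne s_2$, then $u_1$ is constant.*

*(b) If $s_1=s_2$, then $u_1\equiv u_2$, and $\pi^1_\lambda u_1\equiv\pi^2_\lambda u_2$ for every $\lambda\ge0$.*

*Proof.* We first work on one manifold and omit the index. The distribution $F=Au$ lies in some $H^{-m}$, satisfies $\pi_0F=0$, and vanishes on a ball $B(p,2\delta)$. Set
$$R(\tau)=\sum_{\lambda>0}\frac{\pi_\lambda F}{\lambda+\tau}.$$
This is a meromorphic $H^{-m}$-valued function on $\mathbb C$, holomorphic near $[0,\infty)$. Its residue at $-\lambda$ is $\lambda^s\pi_\lambda u$.

Since $(L+\tau)R(\tau)=F$, we have
$$L^kR(\tau)=(-\tau)^kR(\tau)\quad\text{on }B(p,2\delta),\qquad k\ge0. \tag{6}$$
Fix $\chi\in C_c^\infty(B(p,\delta))$ equal to one near $\overline{B'}$, where $B'=B(p,\delta/2)$. Interior elliptic estimates and (6) show that $R$ is also meromorphic with values in each $C^l(\overline{B'})$, and that
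$$\|R(\tau)\|_{C^l(\overline{B'})}\le C_l(1+|\tau|)^{k_l}\|\chi R(\tau)\|_{H^{-m}}.$$
For $\tau>0$,
$$R(\tau)=\tau^{-1/2}\int_0^\infty e^{-t\sqrt\tau}\cos(t\sqrt L)F\,dt.$$
By finite speed of propagation, $\chi\cos(t\sqrt L)F=0$ for $0\le t\le\delta$. It follows that
$$\|R(\tau)\|_{C^l(\overline{B'})}\le C_l'e^{-\delta\sqrt\tau/2},\qquad\tau\ge0. \tag{7}$$

The spectral theorem gives, in $H^{-m}$,
$$u-\pi_0u=L^{-s}F=b_s\int_0^\infty\tau^{-s}R(\tau)\,d\tau,\qquad b_s=\frac{\sin\pi s}{\pi}. \tag{8}$$
By (7) we may differentiate under the integral near $p$. Put $\rho_\alpha(\tau)=\partial^\alpha R(\tau)(p)$. Using (6), we obtain for all $k\ge0$
$$\partial^\alpha L^{k+1}(L-\mu)u(p)=(-1)^kb_s\int_0^\infty\tau^{k+1-s}(\tau+\mu)\rho_\alpha(\tau)\,d\tau .$$

The left side is the same for the two manifolds. Hence all moments on $(0,\infty)$ of
$$h(\tau)=\tau(\tau+\mu)\big(b_{s_1}\tau^{-s_1}\rho^1_\alpha(\tau)-b_{s_2}\tau^{-s_2}\rho^2_\alpha(\tau)\big)$$
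vanish. The even function $|\xi|h(\xi^2)$ on $\mathbb R$ then has vanishing moments, and it decays exponentially by (7). Its Fourier transform is holomorphic in a strip and flat at zero. So $h=0$, that is,
$$b_{s_1}\tau^{-s_1}\rho^1_\alpha(\tau)=b_{s_2}\tau^{-s_2}\rho^2_\alpha(\tau),\qquad\tau>0. \tag{9}$$

(a) Both $\rho^j_\alpha$ are holomorphic at zero, and $s_1-s_2$ is not an integer. Comparing orders at zero in (9) shows that both vanish identically. Taking residues, $\pi^1_\lambda u_1$ is flat at $p_1$ for all $\lambda>0$. By (A), $u_1$ is constant.

(b) Now $\rho_\alpha^1=\rho_\alpha^2$. Taking residues gives the assertion for $\lambda>0$, and (8) gives $u_1-\pi^1_0u_1\equiv u_2-\pi^2_0u_2$. Apply $L_j-\mu$ to this relation and use the hypothesis. Since $\mu\neq0$, the constants $\pi^j_0u_j$ agree. $\square$

Take the two manifolds equal and $u_2=0$. Then Lemma 7(b) and (A) give
$$Au=0\text{ near }p\ \text{ and }\ u\text{ flat at }p\quad\Longrightarrow\quad u=0. \tag{10}$$

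Let $\mathcal S(E)$ be the space of all solutions with sources in $\mathcal M(E)$. It contains $N$.

**Lemma 8.** *Let $E\subset\Omega$ be thick at $p\in\Omega$.*

*(a) Restriction to $E$ is injective on $N$. Every linear functional on $N$ is given by an element of $\mathcal M(E)$.*

*(b) If a function $v$ on $E$ is annihilated by every $f\in\mathcal M(E)$ that annihilates $N$, then $v\in N|_E$.*

*(c) Let $F$ be a source that vanishes near $p$ and has no pole in $E$. If $F$ annihilates $\mathcal S(E)$, then $F=0$.*

*Proof.* (a) An element of $N$ vanishing on $E$ is flat at $p$, hence zero by (10). The second assertion follows because $\dim N<\infty$.

(b) The functional $f\mapsto\langle f,v\rangle$ factors through the surjection $\mathcal M(E)\to N^*$. It is therefore given by an element of $N$.

(c) Since $F$ annihilates $N$, we can solve $Pv=F$. If $f\in\mathcal M(E)$ annihilates $N$, solve $Pu=f$. Lemma 5 gives $\langle f,v\rangle=\langle u,F\rangle=0$. By (b), after subtracting an element of $N$ we have $v=0$ on $E$. Then $v$ is flat at $p$, and $Av=F-Vv=0$ near $p$. By (10), $v=0$, and so $F=0$. $\square$

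## 5. Proof of Theorem 1(ii)

We prove a slightly more general statement, which will also give part (i). Part (ii) is the case $E'=E$.

**Proposition 9.** *Suppose that $\iota:E\to\Omega_2$ identifies the data. Let $\kappa$ be a diffeomorphism between neighbourhoods of $p_1\in\Omega_1$ and $p_2=\kappa(p_1)\in\Omega_2$. Assume that:*

- *$\iota=\kappa$ and $g_1=\kappa^*g_2$ at the points of a subset $E'\subset E$ that is thick at $p_1$;*
- *for $y\in E$, we have $\iota(y)=p_2$ if and only if $y=p_1$.*

*Then the conclusion of Theorem 1 holds.*

*Proof.* Thickness gives $g_1\equiv g_2$. Let $E_0=E\setminus\{p_1\}$. Call $(u_1,u_2)$ a *matched pair* with source $f\in\mathcal M(E_0)$ if
$$P_1u_1=f,\qquad P_2u_2=\iota_*f,\qquad u_1=u_2\circ\iota\ \text{ on }E\setminus\operatorname{supp}f.$$
By hypothesis, every solution of either equation belongs to a matched pair. For a matched pair, $A_ju_j=0$ near $p_j$, and $u_1\equiv u_2$ by thickness.

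*Step 1: the order.* Since $E_0$ is infinite and $\dim N_1<\infty$, there is a matched pair with $f\ne0$. Its component $u_1$ is not constant, because $P_1u_1\notin L^2$. Lemma 7(a) gives $s_1=s_2=:s$. By Lemma 7(b), every matched pair satisfies
$$\pi_\lambda^1u_1\equiv\pi_\lambda^2u_2,\qquad\lambda\ge0. \tag{11}$$

*Step 2: the spectral data.* Fix $\lambda>0$ and $\alpha$, and let $\varphi_j=e^j_{\lambda,\alpha}$, defined as in Section 3. By (3) and (11),
$$\langle u_1,\varphi_1\rangle=\langle u_2,\varphi_2\rangle\quad\text{for every matched pair.} \tag{12}$$
We show that $\varphi_1\equiv\varphi_2$.

By Lemma 8(a), choose $h_1\in\mathcal M(E_0)$ such that $\varphi_1-h_1$ annihilates $N_1$. Put $h_2=\iota_*h_1$. Every $z_2\in N_2$ belongs to a matched pair $(z_1,z_2)$ with source zero, and
$$\langle h_2,z_2\rangle=\langle h_1,z_1\rangle=\langle\varphi_1,z_1\rangle=\langle\varphi_2,z_2\rangle .$$
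By Lemma 5(b) we can therefore solve
$$P_jv_j=\varphi_j-h_j,\qquad j=1,2.$$

Let $D=E_0\setminus\operatorname{supp}h_1$. If $f\in\mathcal M(D)$ annihilates $N_1$, take a matched pair with source $f$. Lemma 5(a) and (12) give
$$\langle f,v_1\rangle=\langle u_1,\varphi_1-h_1\rangle=\langle u_2,\varphi_2-h_2\rangle=\langle\iota_*f,v_2\rangle .$$
By Lemma 8(b), after changing $v_1$ by an element of $N_1$ we have $v_1=v_2\circ\iota$ on $D$. Both $v_j$ are smooth near $p_j$, so thickness gives $v_1\equiv v_2$.

Set $w_j=\varphi_j-\lambda^sv_j$. Since $A_j\varphi_j=\lambda^s\varphi_j$,
$$A_jw_j=\lambda^s(h_j+V_jv_j)=0\quad\text{near }p_j.$$
Moreover, the Taylor series of $(L_j-\lambda)w_j=-\lambda^s(L_j-\lambda)v_j$ does not depend on $j$. Lemma 7(b) with $\mu=\lambda$ gives $w_1\equiv w_2$. Hence $\varphi_1\equiv\varphi_2$.

As $\lambda$ and $\alpha$ were arbitrary, the hypothesis of Theorem 3 holds. We obtain an isometry $\Phi$ with the same Taylor series as $\kappa$ at $p_1$.

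*Step 3: $\Phi$ extends $\iota$.* Use $\Phi$ to identify the two manifolds. Then $p_1=p_2$, and $\equiv$ means equality of Taylor series at that point. By (11) and (A), $u_1=u_2$ for every matched pair. Subtracting the two equations gives
$$f-\iota_*f=V_1u_1-V_2u_2 .$$
The left side has finite support and the right side is in $L^2$. Hence both sides vanish.

Suppose $y\in E_0$ and $\iota(y)\ne y$. By Lemma 8(a), there is $f'\in\mathcal M(E_0\setminus\{y,\iota(y)\})$ such that $f=\delta_y+f'$ annihilates $N_1$. Then $\iota_*f$ has mass one at $\iota(y)$, while $f$ has mass zero there. This contradicts $f=\iota_*f$. Thus $\iota$ is the identity on $E_0$. If $p_1\in E$, it fixes $p_1$ by hypothesis.

*Step 4: the potential.* Now $E\cup\{p_1\}\subset\Omega_1\cap\Omega_2$. By Step 3, $(V_1-V_2)u=0$ for every $u\in\mathcal S_1(E_0)$. Apply Lemma 8(c) to $P_1$, with $\Omega=\Omega_1\cap\Omega_2$ and the source $F=V_1-V_2$, which vanishes on $\Omega$. It gives $V_1=V_2$. $\square$

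## 6. Proof of Theorem 1(i)

We recover the smooth structure and the metric on a large subset of $E$, and then apply Proposition 9.

*Step 1: the smooth structure.* Fix $x\in E$. By Lemma 6(c), $E\setminus\{x\}$ is thick at one of its points. The differentials $du(x)$, for $u\in\mathcal S_1(E\setminus\{x\})$, span the complexified cotangent space. Otherwise a nonzero directional derivative of $\delta_x$ would annihilate these solutions, contrary to Lemma 8(c).

Take real and imaginary parts of finitely many of these solutions and of their counterparts on $M_2$. We obtain $\mathbb R^n$-valued maps $X_1,X_2$, smooth near $x$ and $\iota(x)$ respectively, such that $X_1$ is a chart at $x$ and $X_1=X_2\circ\iota$ on $E$ outside a finite set not containing $x$. Hence there are neighbourhoods $W_1\ni x$ and $W_2\ni\iota(x)$ such that the smooth map $\Psi=X_1^{-1}\circ X_2:W_2\to M_1$ satisfies
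$$\Psi(\iota(y))=y\qquad\text{for }y\in E\cap W_1\cap\iota^{-1}(W_2). \tag{13}$$

Countably many of the products $W_1\times W_2$ cover the graph of $\iota$. For one of them, the set in (13) is large. Since $\Psi$ is locally Lipschitz, $\iota(E)$ is large too.

We may therefore repeat the argument with the manifolds interchanged. After shrinking the neighbourhoods of each point $(x,\iota(x))$, we have both (13) and a smooth map $\kappa:W_1\to M_2$ that equals $\iota$ on the set in (13). Again choose a product for which that set is large.

By Lemma 6(c), it has a large subset $E^*$ that is thick at each of its points. For $y\in E^*$, the map $\Psi\circ\kappa$ is defined near $y$ and equals the identity on $E^*$. By thickness its differential at $y$ is the identity. Thus $\kappa$ is a local diffeomorphism at every point of $E^*$.

*Step 2: the metric.* Fix $y\in E^*$. By Lemma 8(a), there is $f'\in\mathcal M(E\setminus\{y\})$ such that $f=\delta_y+f'$ annihilates $N_1$. Take solutions of $P_1u_1=f$ and $P_2u_2=\iota_*f$ with $u_1=u_2\circ\iota$ on $E\setminus\operatorname{supp}f$.

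By ellipticity, $u_1-L_1^{-s_1}\delta_y$ is smooth near $y$, and similarly for $u_2$ near $\kappa(y)$. Hence (1) gives, as $x\to y$ in $E^*\setminus\{y\}$,
$$c_{n,s_1}d_1(x,y)^{2s_1-n}=(1+o(1))\,c_{n,s_2}d_2(\kappa x,\kappa y)^{2s_2-n}.$$
The two distances are comparable, and $E^*$ accumulates at $y$. So $s_1=s_2$, and the ratio of the distances tends to one.

Work in a chart on $W_1$, and put $b=g_1-\kappa^*g_2$. We have shown that every limit $\theta$ of $(x-y)/|x-y|$, as $x\to y$ in $E^*$, satisfies $b_y(\theta,\theta)=0$.

Suppose $b_y\neq0$. Choose $e\in\mathbb Q^n$ with $b_y(e,e)\ne0$. Then $\pm e/|e|$ are not limit directions. If $\Pi_e$ denotes the projection onto $e^\perp$, there is therefore an integer $k\geq 1$ such that
$$|\Pi_e(x-y)|\ge|x-y|/k\qquad\text{for all }x\in E^*\text{ with }|x-y|<1/k. \tag{14}$$
Fix $(e,k)$ and consider the set of $y\in E^*$ satisfying (14). On each of its subsets of diameter less than $1/k$, the projection $\Pi_e$ is injective with Lipschitz inverse. So this set is not large.

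There are countably many pairs $(e,k)$. Hence $\{y\in E^*:b_y\ne0\}$ is not large, and
$$E'=\{y\in E^*:b_y=0\}$$
is large. Choose $p_1\in E'$ at which $E'$ is thick, and restrict $\kappa$ and $E'$ to a small neighbourhood of $p_1$. Since $\iota$ is injective and $\iota(p_1)=\kappa(p_1)$, Proposition 9 applies. $\square$

## 7. Square integrable sources and sharpness

*Proof of Corollary 2.* Consider compact sets $K\subset E_1$ of positive volume such that $\iota|_K$ is continuous and every nonempty relatively open subset of $K$ has positive volume. By Lusin's theorem, and by passing to supports of restricted measures, an increasing sequence of such sets exhausts $E_1$ up to a null set. We show that $\iota|_K$ identifies the point-source data.

As in (2), define
$$\mathcal G_jf=L_j^{-s_j}f+Q_j(\pi_0^jf-V_jL_j^{-s_j}f).$$
For $f$ in $L^2(M_j)$ or in $\mathcal M(\Omega_j)$, this solves $P_ju=f$ whenever $f$ annihilates $N_j$.

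Let $P_1u_1=f=\sum_i c_i\delta_{y_i}$ with $y_i\in K$. Write $u_1=\mathcal G_1f+z_1$ with $z_1\in N_1$. Put
$$f_\varepsilon=\sum_ic_i\frac{\mathbf 1_{K\cap B(y_i,\varepsilon)}}{\operatorname{vol}(K\cap B(y_i,\varepsilon))}+e_\varepsilon,$$
where $e_\varepsilon\to0$ in $L^2(K)$ is chosen so that $f_\varepsilon$ annihilates $N_1$. This is possible because $f$ annihilates $N_1$ and, by Lemma 8(a), the restriction $N_1\to L^2(K)$ is injective.

The kernel of $L_1^{-s_1}$ is smooth off the diagonal, so $L_1^{-s_1}f_\varepsilon\to L_1^{-s_1}f$ in $L^2_{\rm loc}(M_1\setminus\operatorname{supp}f)$. Since $V_1$ vanishes near $\operatorname{supp}f$, also $\mathcal G_1f_\varepsilon\to\mathcal G_1f$ in that sense. The same holds on $M_2$ for $\iota_*f_\varepsilon=f_\varepsilon\circ\iota^{-1}$, because $\iota|_K$ is continuous and preserves volume.

By hypothesis, $\iota_*f_\varepsilon$ annihilates $N_2$, and there are $z_2^\varepsilon\in N_2$ with
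$$\mathcal G_1f_\varepsilon+z_1=(\mathcal G_2\iota_*f_\varepsilon+z_2^\varepsilon)\circ\iota\quad\text{a.e. on }K.$$
In the limit, $\iota_*f$ annihilates $N_2$. Also, $z_2^\varepsilon\circ\iota$ converges in measure on $K$. Since $\dim N_2<\infty$, its limit is $z_2\circ\iota$ for some $z_2\in N_2$.

Thus $u_2=\mathcal G_2\iota_*f+z_2$ solves $P_2u_2=\iota_*f$, and $u_1=u_2\circ\iota$ almost everywhere on $K$. By continuity and the choice of $K$, equality holds everywhere on $K\setminus\operatorname{supp}f$. The reverse inclusion of data follows by symmetry, since $\iota|_K$ is a volume-preserving homeomorphism onto its image.

Theorem 1(i) now gives $s_1=s_2$ and an isometry that extends $\iota|_K$ and identifies the potentials. Two isometries that agree on $K$ have the same value and differential at a thick point of $K$, and hence coincide. So one isometry serves for the whole exhausting sequence. $\square$

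*Proof of Proposition 4.* Let $M_1=\mathbb R^n/\mathbb Z^n$. Let $M_2=\mathbb R^n/\Gamma$, where $\Gamma$ consists of the maps
$$x\mapsto\big(x_1+m_1,\ (-1)^{m_1}x_2+m_2,\ x_3+m_3,\dots,x_n+m_n\big),\qquad m\in\mathbb Z^n.$$
Thus $M_2$ is a flat Klein bottle times a torus. Both manifolds have volume one, and only $M_1$ is orientable.

If $y_2=0$, the orbit $\Gamma y$ equals $y+\mathbb Z^n$. For $x,y$ in the hypersurface $\{x_2=0\}$, both heat kernels therefore equal
$$K_t(x,y)=(4\pi t)^{-n/2}\sum_{m\in\mathbb Z^n}e^{-|x-y-m|^2/4t}.$$
Off the diagonal, the kernel of $L_j^{-s}$ is a constant depending only on $s$ times
$$\int_0^\infty t^{s-1}\big(K_t(x,y)-1\big)\,dt.$$
So these kernels also agree on the hypersurface.

For $V_j=0$, the equation $P_ju=f$ is solvable exactly when $f$ has total mass zero, and its solutions are $L_j^{-s}f$ plus a constant. The data on the hypersurface therefore agree. Take $\Omega_j=(-\frac12,\frac12)^n$, $\kappa=\mathrm{id}$, and $E=\{x_2=0\}\cap[-\frac14,\frac14]^n$. $\square$
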